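\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Del}{\Delta}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sharp congestion thresholds]{Sharp congestion thresholds for stationary mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the stationary mean field game with congestion of Lasry and Lions has smooth solutions. For the quadratic Hamiltonian and a nondecreasing coupling of arbitrary growth, solutions exist for all data if and only if the congestion exponent satisfies $\al<1$ or the coupling tends to $-\infty$ at zero density. For asymptotically isotropic Hamiltonians with growth $1<\gam\le27$, a weighted Bernstein estimate gives existence for $\al<\gam'/2$ in every dimension, without monotonicity. This bound is sharp throughout the range of uniqueness, and isotropy cannot be replaced by uniform convexity.
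\end{abstract}

\maketitle

\section{Introduction}

Mean field games, introduced in \cite{HMC, LL}, describe Nash equilibria among very many small agents. In models with congestion the cost of motion depends on the density of the agents, and the equations are singular where this density vanishes. In this paper we find the strength of congestion at which smooth stationary equilibria cease to exist.

Consider agents on $\T^d=\R^d/\mathbb Z^d$ who leave at unit rate and are replaced uniformly. Given their density $m$, each of them steers $dX=v\,dt+\sqrt2\,dW_t$ so as to minimize
\[
\mathbb E\int_0^\infty e^{-t}\big(m(X)^\al L(X,v)+V(X,m(X))\big)\,dt .
\]
With $H(x,p)=\sup_v\{-v\cdot p-L(x,v)\}$, the value function $u$ and the density satisfy
\begin{align}
u-\Del u+m^\al H\Big(x,\frac{Du}{m^\al}\Big)&=V(x,m)&&\text{in }\T^d,\label{hj}\\
m-\Del m-\Div\Big(mD_pH\Big(x,\frac{Du}{m^\al}\Big)\Big)&=1&&\text{in }\T^d.\label{fp}
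\end{align}
Throughout, $\al>0$, $H\in C^\infty(\T^d\times\R^d)$ and $V\in C^\infty(\T^d\times(0,\infty))$. A \emph{classical solution} is a pair $u,m\in C^2(\T^d)$ with $m>0$; such a pair is smooth. The model of Lasry and Lions \cite{LL, LCDF} corresponds to
\begin{equation}\label{quad}
H(x,p)=\tfrac12|p|^2+b(x)\cdot p,\qquad b\in C^\infty(\T^d;\R^d).
\end{equation}
Lions' argument, recalled in Appendix \ref{sec:unique}, gives uniqueness under the condition
\begin{itemize}
\item[(U)] $D_p^2H>0$, and $m^{1-\al}V_m+\al(p\cdot D_pH-H)>\frac{\al^2}{4}\,p\cdot D^2_pH\,p$ for $p\ne0$.
\end{itemize}
For \eqref{quad}, this holds if $\al<2$ and $V_m\ge0$, or if $\al=2$ and $V_m>0$. Gomes and Mitake \cite{GM} proved existence for \eqref{quad} when $0\le\al<1$ and $V$ is bounded, has bounded derivatives and is nondecreasing in $m$. Our first result replaces their hypotheses on $V$ by two one-sided bounds, which every nondecreasing $V$ satisfies.

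\begin{thm}\label{thm:quad}
Let $H$ be given by \eqref{quad}, and assume the following{\rm:}
\begin{itemize}
\item[{\rm(A1)}] $V$ is bounded above on $\T^d\times(0,1]$ and bounded below on $\T^d\times[1,\infty)${\rm;}
\item[{\rm(A2)}] either $\al<1$, or $\max_xV(x,m)\to-\infty$ as $m\to0$.
\end{itemize}
Then \eqref{hj}--\eqref{fp} has a classical solution. It is unique if $\al<2$ and $V$ is nondecreasing in $m$.
\end{thm}

The next two theorems treat other growth rates and locate the threshold. We write $\gam'=\gam/(\gam-1)$.

\begin{thm}\label{thm:power}
Let $\gam>1$, with $\gam\le27$ if $d\ge2$, and assume the following{\rm:}
\begin{itemize}
\item[{\rm(B1)}] $D_pH(x,p)=a(x)|p|^{\gam-2}p+o(|p|^{\gam-1})$ as $|p|\to\infty$, uniformly in $x$, for some positive $a\in C^\infty(\T^d)${\rm;}
\item[{\rm(B2)}] $|V(x,m)|\le C(1+m^{\al+\sigma})$ for some $0\le\sigma<\gam'/d${\rm;}
\item[{\rm(B3)}] $\al<\gam'/2$.
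\end{itemize}
Then \eqref{hj}--\eqref{fp} has a classical solution. It is unique if {\rm(U)} holds.
\end{thm}

\begin{thm}\label{thm:non}
Let $\gam>1$ and $\al\ge\gam'/2$. Let $H=H(p)$ be radial and convex, with $H(0)=0$, and satisfy {\rm(B1)}. Let
\[
V(x,m)=g(m)+\Lam\cos2\pi x_1,
\]
where $g$ is smooth, nondecreasing and bounded below on $(0,\infty)$. If $\Lam$ is large enough, no classical solution of \eqref{hj}--\eqref{fp} is an even function of $x_1$ alone. There is then no classical solution at all if {\rm(U)} holds, or if $H=|p|^2/2$ and $d=1$.
\end{thm}

Taking $H=|p|^2/2$ and $g=\arctan$, we see that the theorem of \cite{GM} fails for every $\al\ge1$, and that it fails in every dimension for $1\le\al\le2$. Theorems \ref{thm:quad} and \ref{thm:non} together give a complete answer for the quadratic model.

\begin{cor}\label{cor}
Let $g\in C^\infty(0,\infty)$ be nondecreasing. The system \eqref{hj}--\eqref{quad} with $V=V_0(x)+g(m)$ has a classical solution for all $d$ and all smooth $b$, $V_0$ if and only if $\al<1$ or $g(0^+)=-\infty$.
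\end{cor}

For $H=((1+|p|^2)^{\gam/2}-1)/\gam$ and $g=Km^\al$ with $K$ large, (U) holds whenever $\al<4/\gam$, which is the interior of Lions' range of uniqueness. Inside this range, (B3) is therefore necessary in every dimension. The isotropy in (B1) cannot be dropped either.

\begin{thm}\label{thm:aniso}
There is $\al_0<1$ with the following property. For $\al\in(\al_0,1)$ and $d\ge2$, there are smooth $H=H_0(p)+b(x)\cdot p$ and $V$, with $cI\le D^2H_0\le CI$, $V_m>0$ and $|V|\le C(1+m^\al)$, such that {\rm(U)} holds and \eqref{hj}--\eqref{fp} has no classical solution.
\end{thm}

Apart from \cite{GM}, the closest earlier work is that of Evangelista and Gomes \cite{EG}. They obtained classical solutions for bounded monotone $V$ when
\[
\al<\gam'/2-1,\qquad \al<2,\qquad d<4+2/\al,
\]
and they recorded the case of general Hamiltonians with quadratic growth as open. Their Hamiltonians need not be isotropic, so Theorem \ref{thm:power} does not contain their theorem. It does cover their model Lagrangian $a(x)(1+|v|^2)^{\gam'/2}$, for which it reaches $\al<\gam'/2$ in all dimensions. Weak solutions are constructed in \cite{FG} and, for time-dependent problems, in \cite{AP}; see \cite{GV, Gr} for short time horizons. The weak--strong uniqueness theorem of \cite{FGM} assumes a positive lower bound on the density, and our examples show that this is a real restriction. Without congestion, $\gam'/d$ is the mass-critical exponent found by Cirant \cite{Ci}.

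In Section \ref{sec:quad}, we prove a-priori bounds for \eqref{quad} by applying Kato's inequality to truncations of $m$. This is a localized form of the cancellation discovered in \cite{GM}. In Section \ref{sec:power}, that cancellation is not available, and we use the integral Bernstein method (see \cite{L85, CG}). The new point is to apply it to $|Du|\,m^{-t}$, with an exponent $t$ for which the two equations together produce a positive quadratic form. Section \ref{sec:exist} derives Theorems \ref{thm:quad} and \ref{thm:power} by continuation, and Section \ref{sec:non} contains the counterexamples. Remark \ref{rem:open} lists the cases that we leave open.

\section{A-priori Estimates for Quadratic Hamiltonians}\label{sec:quad}

In this section, we bound $u$ from below, then $m$ from below, and finally both from above. We begin with some facts that are used throughout the paper.

Integrals without a domain are over $\T^d$. For a classical solution, we put $P=Du/m^\al$ and abbreviate $H(x,P)$ and $D_pH(x,P)$ to $H$ and $H_p$. Integrating \eqref{fp} gives $\int m=1$. Testing \eqref{hj} with $m$ and \eqref{fp} with $u$, and integrating \eqref{hj}, we get
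\begin{equation}\label{energy}
\int m^{1+\al}(P\cdot H_p-H)+\int mV=\int u=\int V-\int m^\al H .
\end{equation}
By the standard linear theory (see \cite[Chapters 8, 9]{GT}), for a continuous vector field $W$ the equation
\begin{equation}\label{linear}
\varrho-\Del\varrho-\Div(\varrho W)=1\quad\text{in }\T^d
\end{equation}
has a unique weak solution. It is positive and depends continuously on $W$. The norms $\|\log\varrho\|_\infty$ and $\|\varrho\|_{W^{1,r}}$, $r<\infty$, are bounded in terms of $\|W\|_\infty$, $d$ and $r$. We also need a form of Stampacchia's lemma \cite{St}.

\begin{lem}\label{lem:level}
Let $y$ be Lipschitz on $\T^d$, $d<r\le\infty$, and $\mu(k)=|\{y>k\}|$. If $\mu(k_0)\le1/2$ and $\int_{\{y>k\}}|Dy|\le A\mu(k)^{1-1/r}$ for all $k\ge k_0$, then
\[
\max y\le k_0+C(d,r)\,A\,\mu(k_0)^{1/d-1/r}.
\]
\end{lem}
\begin{proof}
Let $\delta=1/d-1/r$ and $I(k)=\int(y-k)_+$. For $k\ge k_0$, the function $(y-k)_+$ vanishes on half of the torus, so the Sobolev and H\"older inequalities give $I\le CA\mu^{1+\delta}$. Since $I'=-\mu$ a.e., we have $(I^{\delta/(1+\delta)})'\le-cA^{-1/(1+\delta)}$ as long as $I>0$. Integrate from $k_0$ to $\max y$.
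\end{proof}

For the rest of this section, $(u,m)$ is a classical solution under the assumptions of Theorem \ref{thm:quad}. Constants depend only on $d$, $\al$, $\|b\|_{C^1}$, upper bounds for $V$ on the sets $\{m\le K\}$, lower bounds for $V$ on the sets $\{m\ge1/K\}$, and the rate in (A2).

\begin{prop}\label{prop:lower}
We have $u\ge-C$ and $m\ge1/C$.
\end{prop}
\begin{proof}
Completing the square in \eqref{hj} gives
\begin{equation}\label{sub}
\Del u\ge u-V-\tfrac12|b|^2m^\al .
\end{equation}
At a minimum point $x_0$ of $m$, we have $m\le1$, $Dm=0$ and $\Del m\ge0$. Hence \eqref{fp} and \eqref{sub} yield
\begin{equation}\label{minm}
1\le Cm+m^{1-\al}(V-u)\quad\text{at }x_0 .
\end{equation}
By (A1) and (A2), the bound on $m$ therefore follows from the bound on $u$.

Fix $\tau\in(0,1/2]$ with $8\tau\|b\|_\infty^2\le1$, and set
\[
n=\min(m,\tau),\qquad Z=u+n^\al/\al,\qquad N=1+\max u^- .
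\]
Then $n^{\al-1}\le CN$. This is trivial for $\al\ge1$, and follows from \eqref{minm} for $\al<1$. Note that $n^{1-\al}DZ=Dn+n^{1-\al}Du$. Kato's inequality $\Del n\le\one_{\{m<\tau\}}\Del m$ and \eqref{fp} give, in the sense of distributions,
\[
\Div(n^{1-\al}DZ+nb)\le\one_{\{m<\tau\}}(m-1)+\one_{\{m\ge\tau\}}(\tau^{1-\al}\Del u+\tau\Div b).
\]
Almost everywhere on $\{m\ge\tau\}$, we have $DZ=Du$ and $\Del u\le Z+C+\tau^{-\al}|DZ|^2$. Thus
\[
\Div(n^{1-\al}DZ+nb)\le-\tfrac12\one_{\{m<\tau\}}+\one_{\{m\ge\tau\}}\tau^{1-\al}(Z+C)+\tau^{-\al}n^{1-\al}|DZ|^2 .
\]
Let $\lam=4\tau^{-\al}$ and $k\in\R\cup\{+\infty\}$, and test with $\varphi=(e^{-\lam Z}-e^{-\lam k})_+$. By Young's inequality and the bound $\frac\lam2n^{1+\al}|b|^2\le\frac14$,
\begin{multline}\label{expo}
\frac\lam4\int_{\{Z<k\}}e^{-\lam Z}n^{1-\al}|DZ|^2+\frac12\int_{\{m<\tau\}}\varphi\\
\le\frac14\int_{\{Z<k\}}e^{-\lam Z}+\tau^{1-\al}\int_{\{m\ge\tau\}}\varphi\,(Z+C).
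\end{multline}
Functions of the form $s\mapsto e^{-\lam s}(s+C)$ are bounded above on $\R$. So the choice $k=+\infty$ gives $\int e^{-\lam Z}\le C$.

Now let $k_0=\min Z+1$. We may assume that $-k_0$ is large, so that $|\{Z<k_0\}|\le Ce^{\lam k_0}\le1/2$. For $k\le k_0$, the last term in \eqref{expo} is nonpositive, and $Z$ oscillates by at most $1$ on $\{Z<k\}$. Hence $\int_{\{Z<k\}}|DZ|^2\le CN|\{Z<k\}|$. Lemma \ref{lem:level}, with $y=-Z$ and $r=\infty$, gives $1\le CN^{1/2}e^{\lam k_0/d}$. Since $N\le C-k_0$, we conclude that $k_0\ge-C$.
\end{proof}

\begin{prop}\label{prop:L1}
We have $\int u\le C$.
\end{prop}
\begin{proof}
Let $\varrho$ solve \eqref{linear} with $W=b$. Testing \eqref{hj} with $\varrho$ gives $\int u\le\int\varrho V$, while \eqref{energy} gives $\int mV\le\int u$. By Proposition \ref{prop:lower}, $\tilde V=V(\cdot,m)+C$ is nonnegative for some $C$. As $\int\varrho=\int m$, we get $\int(m-\varrho)\tilde V\le0$. With $K=2\max\varrho$, it follows that
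\[
\frac K2\int_{\{m>K\}}\tilde V\le\int_{\{m\le K\}}\varrho\tilde V\le C.
\]
Thus $\int\tilde V\le C$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\|u\|_{C^1}+\|\log m\|_\infty\le C$.
\end{prop}
\begin{proof}
Choose $C_0\ge0$ with $u+C_0\ge1$, and this time set
\[
n=\max(m,1),\qquad Z=u+C_0+n^\al/\al .
\]
Then $Z\ge1$ and $n^\al\le\al Z$. By \eqref{sub}, $\Del u\ge-C$ on $\{m\le1\}$. Kato's inequality $\Del n\ge\one_{\{m>1\}}\Del m$ and \eqref{fp} therefore give
\begin{equation}\label{Zsub}
-\Div(n^{1-\al}DZ+nb)+n\le C .
\end{equation}
Let $r\ge1$ and $\xi=n^{(1+\al)/2}Z^{r/2}+Z^{(r+1)/2}$. Testing \eqref{Zsub} with $Z^{r+1}$, we obtain
\begin{equation}\label{Z1}
\int n^{1-\al}Z^r|DZ|^2+\int nZ^{r+1}\le C_r\int\xi^2 .
\end{equation}
Next, test \eqref{hj} with $(n-1)Z^r$. Since $Dn=n^{1-\al}(DZ-Du)$ on $\{m>1\}$,
\begin{multline*}
\int_{\{m>1\}}Z^r\Big(n^{1-\al}-\frac{n-1}{2n^\al}\Big)|Du|^2\\
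=\int_{\{m>1\}}Z^r\Big[\Big(n^{1-\al}+r\frac{n-1}{Z}\Big)Du\cdot DZ+(n-1)(b\cdot Du+u-V)\Big].
\end{multline*}
Here $n/Z\le\al n^{1-\al}$ and $u-V\le CZ$. Young's inequality and \eqref{Z1} thus bound $\int_{\{m>1\}}n^{1-\al}Z^r|Du|^2$, and hence also $\int n^{\al-1}Z^r|Dn|^2$, by $C_r\int\xi^2$. Moreover, $n^{1+\al}Z^{-2}+Z^{-1}\le Cn^{1-\al}$. Altogether,
\[
\int|D\xi|^2\le C_r\int\xi^2 ,
\]
so that $\|\xi\|_{L^s}\le C_r\|\xi\|_{L^2}$ for some $s>2$. A small positive power of $\xi$ is bounded in $L^1$, because $n$ and $u$ are. By H\"older's inequality, $\|\xi\|_{L^2}\le C_r$. Hence $Z$ is bounded in every $L^r$.

Finally, test \eqref{Zsub} with $(Z-k)_+$ for $k\ge1$. This gives
\[
\int_{\{Z>k\}}|DZ|\le\int_{\{Z>k\}}\big(n^{1-\al}|DZ|^2+n^{\al-1}\big)\le C\int_{\{Z>k\}}Z^{1+1/\al}\le C|\{Z>k\}|^{1-\frac1{2d}}.
\]
Lemma \ref{lem:level} yields $Z\le C$, so $u$ and $m$ are bounded above. Now $|u|\le C$ and $|\Del u|\le C(1+|Du|^2)$. These two inequalities imply $\|u\|_{C^1}\le C$, by the classical estimate for equations with natural growth (see \cite[Chapter 4]{LU} or \cite[Lemma 4]{AC}).
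\end{proof}

\section{A-priori Estimates for Hamiltonians with Power Growth}\label{sec:power}

In this section, $(u,m)$ is a classical solution under the assumptions of Theorem \ref{thm:power}. We first estimate a weighted gradient of $u$ in terms of $M=\max m\ge1$, and then deduce two-sided bounds on $m$. The weight is fixed by the following lemma, in which
\[
B=t(1-t-\kappa)-(\kappa-t)/\gam .
\]

\begin{lem}\label{lem:exp}
If $1<\gam\le27$ and $0<\al<\gam'/2$, there are $0<t\le\kappa<1/2$ such that $\kappa=(\gam-1)(\al-t)$ and $\gam B^2<4t^2(1-t)$.
\end{lem}
\begin{proof}
Start at $t=\kappa=\al/\gam'<1/2$, where $B=t(1-2t)>0$. Decrease $t$ along the line $\kappa=(\gam-1)(\al-t)$ until $t=0$ or $\kappa=1/2$. If $B<0$ at the endpoint, which is always so when $t=0$, take a zero of $B$ on the way. Otherwise, at the endpoint $\kappa=1/2$, $0<t<1/2$ and
\[
0\le\frac Bt=\frac12+\frac1\gam-t-\frac1{2\gam t}\le\frac12+\frac1\gam-\sqrt{\frac2\gam}\le\sqrt{\frac2\gam},
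\]
because $(\gam+2)^2\le32\gam$. Thus $\gam B^2\le2t^2<4t^2(1-t)$ there, and we stop slightly before the endpoint.
\end{proof}

If $d\ge2$, we take $t,\kappa$ from Lemma \ref{lem:exp}. If $d=1$, we take $t=\kappa=\al/\gam'$. In both cases $\al/\gam'\le\kappa<1/2$. Define
\[
R=|P|^{\gam-1}(m/M)^\kappa M^{-\sigma/\gam'} .
\]

\begin{prop}\label{prop:bern}
There is $N=N(\gam,\kappa,\sigma)$ such that $\int R^r\le C_rM^N$ for every $r\ge1$.
\end{prop}
\begin{proof}
Evaluating \eqref{hj} at the extrema of $u$ and using (B2), we find $|u|+|V|\le CM^{\al+\sigma}$. Let $\ep\in(0,1)$ and $K\ge1$ be constants to be chosen. On the set $\{Du\ne0\}$, define
\[
\nu=\frac{Du}{|Du|},\quad \eta=D\log|Du|,\quad \omega=\frac{\Del u}{|Du|},\quad v=a|P|^{\gam-1},\quad F=\frac{\log(R/K)}{\gam-1}.
\]
We also write $q=D\log m$ and $q_1=q\cdot\nu$. Note that $DF=\eta-tq$.

On $\Omega=\{R>K\}$, we have $|P|^{\gam-1}\ge K$. Since $\kappa\gam'\ge\al$, we also have $m^\al|P|^\gam\ge K^{\gam'}M^{\al+\sigma}$ there. By (B1), $H=a|p|^\gam/\gam+o(|p|^\gam)$. Hence, by \eqref{hj}, we can choose $K=K(\ep)$ so large that
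\begin{equation}\label{errors}
|\omega-v/\gam|+|H_p-v\nu|+|D\log a|+1\le\ep v\quad\text{in }\Omega .
\end{equation}

We compute three divergences. Let $Y=D^2u/|Du|$. Then $\eta=Y\nu$, $\Div\nu=\omega-\eta\cdot\nu$ and $|Y|^2\ge2|\eta|^2-(\eta\cdot\nu)^2$. From the identity $\Div(D^2u\,Du-\Del u\,Du)=|D^2u|^2-(\Del u)^2$, we get
\begin{equation}\label{div1}
\Div(\eta-\omega\nu)=|Y|^2-\omega^2-2\eta\cdot(\eta-\omega\nu)\ge-(\Div\nu)^2 .
\end{equation}
Dividing \eqref{fp} by $m$ gives
\begin{equation}\label{div2}
-\Div(q+H_p)=|q|^2+q\cdot H_p+1/m-1 .
\end{equation}
Finally, since $(\gam-1)(\eta-\al q)=(\gam-1)DF-\kappa q$,
\begin{equation}\label{div3}
\Div(v\nu)=v\big(\Div\nu-\kappa q_1+(\gam-1)\nu\cdot DF+\nu\cdot D\log a\big).
\end{equation}
Consider the vector field
\[
X=\eta-\omega\nu-t(q+H_p)+(t+1/\gam)v\nu .
\]
Put $\ell=v/\gam-tq_1$ and $E=|DF|+\ep v$. By \eqref{errors}, $|X-DF|\le\ep v$ and $|\Div\nu-\ell|\le E$ in $\Omega$. Combining \eqref{div1}--\eqref{div3}, we obtain
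\[
\Div X\ge Q-CE(E+v+|q|)\quad\text{in }\Omega,
\]
where
\begin{align*}
Q&=-\ell^2+t|q|^2+tvq_1+(t+1/\gam)v(\ell-\kappa q_1)\\
&=t|q|^2-t^2q_1^2+Bvq_1+(t/\gam)v^2 .
\end{align*}
If $d\ge2$, then $Q\ge c(v^2+|q|^2)$ by Lemma \ref{lem:exp}. If $d=1$, then $\Div\nu=0$, so $|\ell|\le E$ and we may add any fixed multiple of $\ell^2$ to $Q$. A large multiple makes the form positive definite, because $Q=(t+1/\gam)(1-\kappa)v^2/(\gam t)$ on the line $\ell=0$. In both cases, for small $\ep$,
\begin{equation}\label{key}
\Div X\ge c_0v^2-C_0|DF|^2\quad\text{in }\Omega,
\end{equation}
with positive constants $c_0,C_0$ independent of $\ep$ and $K$.

It suffices to treat large $r$, so let $\lam=(\gam-1)r\ge2C_0$. Choose $\ep$ such that also $\lam\ep^2\le c_0$. The function $(e^{\lam F}-1)_+=((R/K)^r-1)_+$ is Lipschitz, and $X$ is smooth near its support. Testing \eqref{key} with it, we get
\[
0\ge\int_\Omega(e^{\lam F}-1)(c_0v^2-C_0|DF|^2)+\frac\lam2e^{\lam F}(|DF|^2-\ep^2v^2)\ge\frac{c_0}2\int_\Omega(e^{\lam F}-2)v^2 .
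\]
Hence $\int_\Omega e^{\lam F}v^2\le4\int_{\{1<e^{\lam F}<4\}}v^2$. With $N_1=2\kappa+2\sigma/\gam'$, this implies
\begin{equation}\label{close}
\int(1+R^r)|P|^{2(\gam-1)}\le C_r\int_{\{R\le4K\}}|P|^{2(\gam-1)}\le C_rM^{N_1}\Big(\int\frac1m\Big)^{2\kappa}.
\end{equation}
On the other hand, integrating \eqref{div2} gives
\[
\int\frac1m\le1+\frac14\int|H_p|^2\le C+C\int|P|^{2(\gam-1)}.
\]
Since $2\kappa<1$, both $\int1/m$ and the left-hand side of \eqref{close} are at most $C_rM^N$, where $N=N_1/(1-2\kappa)$. As $R\le|P|^{\gam-1}$, the proof is complete.
\end{proof}

\begin{prop}\label{prop:power}
We have $\|u\|_{C^1}+\|\log m\|_\infty\le C$.
\end{prop}
\begin{proof}
Suppose that $M\ge4$, so that $|\{m>M/2\}|\le2/M\le1/2$. On this set, $|H_p|\le CM^{\sigma/\gam'}(1+R)$. For $k\ge M/2$, testing \eqref{fp} with $(m-k)_+$ gives
\[
\int_{\{m>k\}}|Dm|^2\le M^2\int_{\{m>k\}}|H_p|^2.
\]
For $r>\max(d,2)$, H\"older's inequality, Proposition \ref{prop:bern} and Lemma \ref{lem:level} then yield
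\[
M/2\le C_rM^{1+\sigma/\gam'+N/r}M^{-1/d+1/r}.
\]
Since $\sigma/\gam'<1/d$, a large $r$ gives $M\le C$.

Now $u$ is bounded, $R$ is bounded in every $L^r$, and $|H_p|\le C(1+R)m^{-\kappa}$. Testing \eqref{fp} with $m^{-r-1}$, we find
\[
\int m^{-r-1}\le\int m^{-r}\Big(1+\frac{r+1}4|H_p|^2\Big)\le C_r\int(1+R)^2m^{-r-2\kappa}.
\]
Because $2\kappa<1$, H\"older's inequality bounds $1/m$ in every $L^r$. The same then holds for $P$, $H_p$ and $\Del u$. In particular, $\|u\|_{C^1}\le C$.

Finally, let $y=-\log m$ and $k\ge0$. Testing \eqref{fp} with $(1/m-e^k)_+$ gives $\int_{\{y>k\}}|Dy|^2\le\int_{\{y>k\}}|H_p|^2$. Since $|\{y>k\}|\le Ce^{-k}$, Lemma \ref{lem:level} shows that $y\le C$.
\end{proof}

\section{Existence by Continuation Method}\label{sec:exist}

As $V$ need not be monotone, the linearized system need not be invertible. We therefore use the continuation theorem of Leray and Schauder.

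\begin{prop}\label{prop:LS}
Let $(H_\theta,V_\theta)$, $0\le\theta\le1$, be a piecewise affine path of smooth data with $(H_0,V_0)=(0,0)$. If $\|u\|_{C^1}+\|\log m\|_\infty$ is bounded over all classical solutions for all $\theta$, then there is a classical solution for $\theta=1$.
\end{prop}
\begin{proof}
For $(\bar u,\log\bar m)\in C^1(\T^d)\times C(\T^d)$, put $\bar P=D\bar u/\bar m^\al$. Let $u$ solve
\[
u-\Del u=V_\theta(x,\bar m)-\bar m^\al H_\theta(x,\bar P),
\]
and let $m$ solve \eqref{linear} with $W=D_pH_\theta(x,\bar P)$. By the $W^{2,r}$ estimate for $u$ and the $W^{1,r}$ estimate for $m$, the map $(\theta,\bar u,\log\bar m)\mapsto(u,\log m)$ is continuous and compact. It vanishes identically at $\theta=0$. At a fixed point, $W\in W^{1,r}$ for all $r<\infty$, so $m\in W^{2,r}$, and Schauder estimates show that $(u,m)$ is smooth. The fixed points are thus bounded by hypothesis, and the Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives one for $\theta=1$.
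\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:quad}}]
We use a path with two segments. The first is $(\theta|p|^2/2,\theta\log m)$, $0\le\theta\le1$. On it, \eqref{energy} reads
\[
\theta\int\Big[\frac{1+m}{2m^\al}|Du|^2+(m-1)\log m\Big]=0,
\]
so the only solution is $(u,m)=(0,1)$. The second segment is
\[
\big(|p|^2/2+\theta b\cdot p,\ \theta V+(1-\theta)\log m\big),\qquad0\le\theta\le1.
\]
On it, (A1) and (A2) hold uniformly, and Proposition \ref{prop:upper} applies. Existence follows from Proposition \ref{prop:LS}, and uniqueness from Proposition \ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:power}}]
The first segment is now $(\theta(H-H(x,0)),0)$. On it, $u=0$ by the maximum principle, and $m$ solves \eqref{linear} with $W=\theta D_pH(x,0)$. The second segment is $(H-(1-\theta)H(x,0),\theta V)$. On it, (B1) and (B2) hold uniformly, and so does the bound of Proposition \ref{prop:power}. We conclude as before.
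\end{proof}

\section{Nonexistence of Classical Solutions}\label{sec:non}

In this section, we prove Theorems \ref{thm:non} and \ref{thm:aniso}. For the first, we show that a positive density would grow too fast away from the maximum of the potential to have unit mass.

\begin{proof}[Proof of Theorem {\rm\ref{thm:non}}]
Under (U), a solution is unique and inherits the symmetries of the data, so it is an even function of $x_1$. This covers $H=|p|^2/2$ with $\al<2$. It therefore suffices to exclude solutions with $d=1$ in two cases:
\begin{itemize}
\item[(i)] $(u,m)$ is even;
\item[(ii)] $H=p^2/2$ and $\al\ge2$.
\end{itemize}
Adding a constant to $g$ and $u$, we assume that $g\ge0$. The flux $J=m'+mH'(P)$ satisfies $J'=m-1$, so its oscillation is at most $1$. In case (i), $J(0)=0$. In case (ii), $J=m^{1-\al}(u+m^\al/\al)'$ also vanishes somewhere. Hence $|J|\le1$.

\emph{Step 1.} We claim that $M^\al=o(\Lam)$ and $\max u\le o(\Lam)$ as $\Lam\to\infty$, uniformly over such solutions. Since $H\ge0$ and $pH'-H\ge0$, \eqref{energy} gives
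\[
\int m^\al H+\int(m-1)(g(m)-g(1))\le\Lam,
\]
and both integrands are nonnegative. Thus $\int g(m)\le g(K)+\Lam/(K-1)$ for every $K>1$. By \eqref{energy} again, $\int u\le\int g(m)=o(\Lam)$.

If $M\ge4$, there is an interval $I$ on which $m\ge M/2$ and $m$ passes from $M$ to $M/2$. Its length is at most $2/M$. Using $|m'|/m\le1/m+|H'|$ and $|H'|\le C(1+H^{1/\gam'})$, we get
\[
\log2\le\int_I\frac{|m'|}m\le\frac CM+C\Big(\frac{\Lam}{M^\al}\Big)^{1/\gam'}M^{-1/\gam}.
\]
So $M^{\al+\gam'/\gam}\le C(1+\Lam)$, and $M^\al=o(\Lam)$. Finally, for every $\delta>0$,
\[
\int|u'|=\int m^\al|P|\le\int m^\al(\delta H+C_\delta)\le\delta\Lam+C_\delta M^\al .
\]
This proves the claim.

\emph{Step 2.} Let $\beta=\gam'/\al\le2$, $y=-u'$ and $n=m^{1/\beta}$, so that $n^\gam=m^{\al(\gam-1)}$. We have $y(0)\ge0$, after a reflection in case (ii). Moreover,
\[
J(x)\ge-x^{(\beta-1)_+}\quad\text{for }0<x\le1/6.
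\]
Indeed, $J\ge-x$ in case (i), while $\beta\le1$ in case (ii). By Step 1 and \eqref{hj}, for large $\Lam$,
\begin{equation}\label{ode1}
y'\ge\Lam/4-C(|y|/n)^\gam\quad\text{on }[0,1/6].
\end{equation}
Where $y\ge0$, we have $m'=J+m|H'(P)|\ge J+cm|P|^{\gam-1}-Cm$. Therefore
\begin{equation}\label{ode2}
\beta n'\ge c(y/n)^{\gam-1}-n^{1-\beta}x^{(\beta-1)_+}-Cn .
\end{equation}

Fix $A_1\ge1$ with $\int_0^{1/6}(A_1x)^\beta\,dx>1$. We choose $A_2$ large, and then $\Lam$ large, and claim that
\[
n>A_1x\quad\text{and}\quad y>A_2x\qquad\text{on }(0,1/6].
\]
Both inequalities hold for small $x>0$, because $n(0)>0$ and either $y(0)>0$, or $y(0)=0$ and $y'(0)\ge\Lam/4$. Consider the first point where one of them fails. If $n=A_1x$ there, then $n^{1-\beta}x^{(\beta-1)_+}\le A_1$, and \eqref{ode2} gives $\beta n'\ge c(A_2/A_1)^{\gam-1}-CA_1>\beta A_1$. If $y=A_2x$ there, then \eqref{ode1} gives $y'\ge\Lam/4-C(A_2/A_1)^\gam>A_2$. Neither is possible at a first contact point. Hence the claim holds, and $\int m=\int n^\beta>1$, a contradiction.
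\end{proof}

For Theorem \ref{thm:aniso}, we construct a solution whose density vanishes at one point. We adjust the Hamiltonian to the solution, much as integrands are adjusted to singular minimizers in the calculus of variations (see \cite{SY}). Let $A=\operatorname{diag}(1/20,1)$. For $k$ smooth on $\R^2\setminus\{0\}$ and positively homogeneous of degree $2$, write $H_k(p)=\frac12p\cdot Ap+k(p)$.

\begin{lem}\label{lem:homog}
For every $\al$ close to $1$, there are such a function $k$ and functions $\bar u,\bar m\in C^\infty(\R^2\setminus\{0\})$, positively homogeneous of degrees $2\al$ and $2$, with $D\bar u\ne0$, $\bar m>0$ and
\begin{equation}\label{homog}
\Del\bar u-\bar m^{-\al}H_k(D\bar u)=0,\qquad\Del\bar m+\Div\big(\bar m^{1-\al}DH_k(D\bar u)\big)+1=0 .
\end{equation}
Moreover, $\|k\|_{C^2(S^1)}\to0$ as $\al\to1$.
\end{lem}
\begin{proof}
Let $S=\operatorname{diag}(20,-5)$. For $\al=1$ and $k=0$, the pair
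\[
u_0=\tfrac12x\cdot Sx,\qquad m_0=\tfrac23x_1^2+\tfrac56x_2^2
\]
solves \eqref{homog}. Indeed, $\Del u_0=15$, $\frac12Sx\cdot ASx=15m_0$, $\Del m_0=3$ and $\operatorname{tr}(AS)=-4$.

By homogeneity, \eqref{homog} is a system of ordinary differential equations on $S^1$, which can be solved for the second derivatives. Its linearization at this solution, in a direction $(v,f,k)$ with each entry homogeneous of degree $2$, is
\[
\mathcal L(v,f,k)=\Big(\Del v-\frac{ASx\cdot Dv+k(Sx)-15f}{m_0},\ \ \Del f+\Div\big(ADv+(Dk)(Sx)\big)\Big).
\]
The operator $\mathcal L(\cdot,\cdot,0):C^2(S^1)^2\to C(S^1)^2$ is Fredholm, and the annihilator of its range consists of smooth pairs $(\zeta,\phi)$. Suppose that such a pair annihilates $\mathcal L(v,f,k)$ for all smooth $v,f,k$. Taking $v=0$ and $k(Sx)=15f(x)$, we find
\[
\int_{S^1}\phi\,\big(\tfrac74f_{x_1x_1}-2f_{x_2x_2}\big)=0\quad\text{for all }f .
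\]
Extend $\phi$ homogeneously with degree $-2$. The divergence of a vector field of degree $-1$ has zero integral over $S^1$, so we may integrate by parts. This gives the wave equation $\frac74\phi_{x_1x_1}-2\phi_{x_2x_2}=0$ in $\R^2\setminus\{0\}$. Along a characteristic line that misses the origin, the derivative of $\phi$ in the other characteristic direction is constant, and it tends to $0$ at infinity. Hence $D\phi=0$, and so $\phi=0$. Taking $v=k=0$ then gives $\zeta=0$.

Consequently, $\mathcal L$ is onto when $k$ ranges over a suitable finite-dimensional space of smooth functions. The implicit function theorem gives solutions for $\al$ near $1$ which converge to $(u_0,m_0,0)$ in $C^2(S^1)$. They are smooth on $S^1$ because they solve a regular ordinary differential system.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:aniso}}]
Let $d=2$, let $\al\in(1/2,1)$ be close to $1$, and take $k,\bar u,\bar m$ from Lemma \ref{lem:homog}. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Set
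\[
H_0(p)=\tfrac12p\cdot Ap+(1-\chi(|p|))k(p).
\]
Since $k$ is small, $cI\le D^2H_0\le CI$. Extend $\bar u$ and $\bar m$ from a small disc around $0$ to $\T^2$, so that they are smooth and $\bar m>0$ away from $0$, and $\int\bar m=1$. The field $\bar P=D\bar u/\bar m^\al$ is homogeneous of degree $-1$ near $0$. So $|\bar P|\to\infty$ at $0$, and $H_0$ agrees with $H_k$ near $\bar P(x)$ for small $x$.

Let $b_0$ be a smooth field equal to $x/4$ near $0$. Since $\Div(\bar mx/4)=\bar m$ near $0$, the function
\[
\Phi=\bar m-1-\Div\big(D\bar m+\bar mDH_0(\bar P)+\bar mb_0\big)
\]
vanishes there by \eqref{homog}. It is smooth and has mean zero, so $\Phi=\Div W$ for a smooth field $W$. Near $0$, $W$ is the rotated gradient of some function. Subtracting the rotated gradient of a cutoff of that function, we may assume that $W=0$ near $0$. Put $b=b_0+W/\bar m$ and $H=H_0(p)+b\cdot p$. Then $(\bar u,\bar m)$ solves \eqref{fp} away from $0$.

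The function $V_1=\bar u-\Del\bar u+\bar m^\al H(x,\bar P)$ equals $(1+\al/2)\bar u$ near $0$. Hence $|V_1|\le K\bar m^\al$ for large $K$. Define
\[
V(x,m)=Km^\al-\big(K\bar m(x)^\al-V_1(x)\big)\,\chi\big(m/\bar m(x)\big),\qquad V(0,m)=Km^\al .
\]
The second term vanishes near each point $(0,m)$ with $m>0$, so $V$ is smooth on $\T^2\times(0,\infty)$. Also, $|V|\le C(1+m^\al)$, $V_m\ge\al Km^{\al-1}$ and $V(x,\bar m)=V_1$. For $|p|>2$, homogeneity gives
\[
\al(p\cdot D_pH-H)-\tfrac{\al^2}4\,p\cdot D_p^2H\,p=\al(1-\al/2)H_0\ge0,
\]
and the left-hand side is bounded for $|p|\le2$. So (U) holds if $K$ is large.

The pair $(\bar u,\bar m)$ solves \eqref{hj}--\eqref{fp} away from $0$, and $\bar u$, $\bar m$, $D\bar u$, $D\bar m$ and $\bar mD_pH(x,\bar P)$ are bounded. Suppose that $(u,m)$ is a classical solution. Apply the proof of Proposition \ref{prop:unique} to these two pairs outside a disc around $0$ whose radius tends to zero. The boundary terms vanish in the limit, and we obtain $P=\bar P$ away from $0$. This is impossible, since $P$ is bounded.

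For $d>2$, add $\frac12(p_3^2+\dots+p_d^2)$ to $H_0$. Condition (U) persists, so a classical solution would depend only on $(x_1,x_2)$ and would solve the planar problem.
\end{proof}

\begin{rem}\label{rem:open}
Three questions remain open. First, the restriction $\gam\le27$ enters only through Lemma \ref{lem:exp}, and we do not know whether some restriction on $\gam$ is necessary. Second, when (U) fails, Theorem \ref{thm:non} does not exclude nonsymmetric solutions, except for $H=|p|^2/2$ and $d=1$. Third, $H_0$ in Theorem \ref{thm:aniso} is not a quadratic form, and $V$ is not Lipschitz up to $m=0$. In particular, the Hamiltonians $\frac12|A(x)p+b(x)|^2$ mentioned in \cite{GM} are settled here only when $A^TA$ is a positive scalar function times the identity.
\end{rem}

\appendix
\section{Uniqueness}\label{sec:unique}

The argument below is due to Lions \cite{LCDF}; see also \cite{AP, GM}. We include it because we use it with a non-strict inequality at $p=0$, and for the singular solution of Section \ref{sec:non}.

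\begin{prop}\label{prop:unique}
Under {\rm(U)}, the system \eqref{hj}--\eqref{fp} has at most one classical solution.
\end{prop}
\begin{proof}
Let $(u_0,m_0)$ and $(u_1,m_1)$ be solutions. Write $\delta$ for the value of a quantity at the second solution minus its value at the first. Test the difference of the equations \eqref{fp} with $\delta u$, test the difference of the equations \eqref{hj} with $\delta m$, and subtract:
\[
\int\delta(mH_p)\cdot D\delta u+\big(\delta V-\delta(m^\al H)\big)\,\delta m=0 .
\]
For $0\le\theta\le1$, let $m=m_0+\theta\,\delta m$ and $P=D(u_0+\theta\,\delta u)/m^\al$, and put $z=D\delta u-\frac\al2m^{\al-1}P\,\delta m$. By the fundamental theorem of calculus, the integrand above is the integral over $\theta$ of
\[
m^{1-\al}z\cdot D_p^2H\,z+m^{\al-1}\Big[m^{1-\al}V_m+\al(P\cdot H_p-H)-\frac{\al^2}4P\cdot D_p^2H\,P\Big](\delta m)^2 .
\]
By (U) and continuity, both terms are nonnegative, so both vanish identically. Hence $P\,\delta m=0$ and $z=0$, and so $D\delta u=0$. It follows that $Du_0/m_0^\al=Du_1/m_1^\al$. Thus $m_0$ and $m_1$ solve the same equation \eqref{linear}, and $m_0=m_1$. Finally, \eqref{hj} gives $u_0=u_1$.
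\end{proof}

\end{document}
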